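\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\depth}{depth}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\bigskip\noindent{\em Proof.}\ }
\newcommand{\done}{\hfill$\square$}

\title{A Short Proof of Rao's Theorem and the Lazarsfeld--Rao Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Hartshorne's theorem on biliaison in codimension
two, for an integral projective $S_3$ scheme $X$ with $H^1_*(\cO_X)=0$. The
theorem classifies biliaison classes by pseudo-isomorphism, provides a
strictly descending elementary biliaison from each nonminimal subscheme, and
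connects the minimal subschemes of a class by biliaisons of height zero.

One exchange lemma and one induction on rank show that two subschemes with
pseudo-isomorphic twisted ideal sheaves descend to a common subscheme, and
that a prescribed one of the two does so by strictly descending steps. Rao's
theorem and both assertions about minimality follow at once.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The Lazarsfeld--Rao property describes how an even liaison class is built up
from its members of least degree. In its first form it used basic double
links and a final deformation. Strano \cite{S} found that for curves in
${\mathbb P}^3$ ascending elementary biliaisons suffice. Hartshorne
\cite[2.4]{H} extended this result, together with Rao's classification of the
classes, to codimension two subschemes of any integral projective $S_3$
scheme with $H^1_*(\cO_X)=0$. The aim of this note is to give a simpler proof
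of Hartshorne's theorem, stated below as $(2.2)$, in its full generality.

The classification goes back to Rao \cite{R1}, \cite{R2}. The structure of a
class was found in a special case by Lazarsfeld and Rao \cite{LR}, and was
established in increasing generality in \cite{MDP}, \cite{BBM}, \cite{No} and
\cite{Na}. The usual method is to write two twisted ideal sheaves as quotients
of one sheaf $\cE$ by two lists of sections, and then to make the lists agree.
In \cite{H} this takes two separate arguments. If the degrees in the lists
differ, a section is exchanged at the first place where they do
\cite[2.8]{H}. The new section must be independent in codimension one of the
preceding ones, and finding it requires a Bertini-type criterion
\cite[2.6]{H} and an analysis of the subsheaf generated by the sections of a
given degree. If the degrees agree, both lists are moved to a common general
one \cite[2.9]{H}. Later treatments also move both lists. This is so for the
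versions of Rao's theorem in \cite[\S3]{CH} and \cite[\S5]{So}, and for
Zhang's structure theory for sheaves \cite{Z}, which uses semicontinuity and
allows deformations.

Our observation is that no new section has to be found. Take a section of
lowest degree from the two lists together, exchange it into the other list,
and divide $\cE$ by it. This leaves one subscheme fixed, moves the other by
at most one elementary biliaison, of height $\le 0$, and lowers the rank. When
the lowest degrees of the two lists are equal, {\em we are free to choose
which subscheme moves}. So all the steps of height zero can be put on one
side, and the other side descends strictly. This single induction $(2.4)$
replaces the Bertini-type criterion, the analysis of generated subsheaves, the
separate argument for height zero, and the final induction on degree in
\cite{H}.

The other ingredients are not new. The exchange $(2.3)$ is essentially the
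case $k=1$ of \cite[2.8]{H} combined with \cite[2.5]{H}, with equality of
degrees now permitted; its idea comes from \cite[2.1]{BBM}. Lowering the rank
by dividing out a shared section is the method of Rao and of \cite[2.9]{H}.
Section~1 consists of standard facts, which can be found in \cite[\S1]{H}. We
prove all of these, assuming only basic properties of depth and of Hilbert
polynomials.

\section{Pseudo-isomorphism and ideal sheaves}

The terminology is that of \cite{H}, where it was adapted from \cite{HMDP}.

\head{Hypotheses 1.1.} Throughout, $X$ is an integral projective scheme of
dimension $N\ge2$ over an algebraically closed field $k$, with a very ample
sheaf $\cO(1)$. It satisfies Serre's condition $S_3$, and $H^1(\cO(n))=0$ for
every $n\in{\mathbb Z}$. Note that $H^0(\cO)=k$ and that $H^0(\cO(n))=0$ for
$n<0$.

A {\em codimension two subscheme} is a closed subscheme all of whose
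associated points have codimension $2$ in $X$. As in \cite{H}, the empty
scheme is allowed, with degree $0$; see $(2.5)$ for the other convention.

We write $\cE|_x$ for the fiber $\cE\otimes k(x)$ of a coherent sheaf at a
point $x$, not necessarily closed. For a map $s:\cO(-d)\to\cE$ we write $(s)$
for its image, and $s(x)\in\cE|_x$ for its value, which is defined up to a
nonzero scalar.

\head{Definition 1.2.} A finite direct sum of sheaves $\cO(n_i)$ is called
{\em dissoci\'e}. A surjection of coherent sheaves with dissoci\'e kernel is
an {\em elementary pseudo-isomorphism}, or {\em elementary psi}. These maps
generate an equivalence relation, called {\em psi-equivalence}.

\head{Lemma 1.3.} {\em Any two psi-equivalent sheaves are the targets of
elementary psi's with a common source.}

\pf It is enough to see that having such a common source is a transitive
relation. Let $\cF$ be a common source for $\cE_1,\cE_2$, and $\cG$ one for
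$\cE_2,\cE_3$. The projections from $\cF\times_{\cE_2}\cG$ to $\cF$ and $\cG$
are elementary psi's. A composite of two elementary psi's is again one,
because an extension of dissoci\'e sheaves splits by $(1.1)$. So
$\cF\times_{\cE_2}\cG$ is a common source for $\cE_1,\cE_3$. \done

\head{Definition 1.4.} A coherent sheaf $\cE$ {\em satisfies $T$} if
\begin{itemize}
\item[1)] outside some closed set $Z$ of codimension $\ge2$, it is locally
free with determinant isomorphic to $\cO(\ell)$ for some $\ell$, and
\item[2)] $\depth\cE_x\ge1$ at points of codimension $2$, and
$\depth\cE_x\ge2$ at points of codimension $\ge3$.
\end{itemize}
Such a sheaf has no associated point of positive codimension, so it is
torsion-free.

\head{Lemma 1.5.} {\em Let $\alpha:\cL\to\cE$ be a map of coherent sheaves
with $\cL$ dissoci\'e, and let $\cE'$ be its cokernel. The following are
equivalent.}
\begin{itemize}
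\item[(i)] {\em $\alpha$ is injective and $\cE'$ satisfies $T$.}
\item[(ii)] {\em $\cE$ satisfies $T$, and $\cL|_x\to\cE|_x$ is injective for
all $x$ of codimension $\le1$.}
\end{itemize}

\pf Assume (i). The sequence $0\to\cL\to\cE\to\cE'\to0$ splits locally
wherever $\cE'$ is locally free. This gives the injectivity on fibers and,
on taking determinants, condition 1) for $\cE$. Condition 2) follows from
$\depth\cE_x\ge\min(\depth\cE'_x,\depth\cO_x)$.

Assume (ii). Then $\alpha$ is injective at the generic point, hence
injective. It is split injective at each point of codimension $\le1$, so
$\cE'$ is free at those points, and determinants give 1). Condition 2) follows
from $S_3$ and $\depth\cE'_x\ge\min(\depth\cE_x,\depth\cO_x-1)$. \done

\head{Lemma 1.6.} {\em The sheaves of rank one satisfying $T$ are, up to
isomorphism, the twisted ideal sheaves $\cI_V(a)$ of codimension two
subschemes. The sheaf determines $V$.}

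\pf Let $\cE$ satisfy $T$ and have rank one, and let $j:X-Z\to X$ be the
inclusion, with $Z$ as in $(1.4)$. Since $X$ satisfies $S_2$, we have
$j_*j^*\cE\cong\cO(a)$ for some $a$. The natural map $\cE\to j_*j^*\cE$ is
injective because $\cE$ is torsion-free, so it identifies $\cE$ with
$\cI_V(a)$ for a closed subscheme $V$ of codimension $\ge2$. Its cokernel
$\cO_V(a)$ does not change when $Z$ is enlarged, so $\cE$ determines $V$.

For any closed subscheme $V$ of codimension $\ge2$, the sheaf $\cI_V$ is
torsion-free and satisfies 1). At a point $x$ of codimension $\ge3$, the
sequence $0\to\cI_V\to\cO\to\cO_V\to0$ shows that $\depth\cI_{V,x}\ge2$ if and
only if $x$ is not an associated point of $V$. So $\cI_V$ satisfies $T$
exactly when $V$ is a codimension two subscheme. \done

\bigskip
The last lemma is a form of Bourbaki's theorem \cite[VII, \S4.9]{B}, with the
usual basic element proof (cf.\ \cite[\S2]{So}). It is needed only to see that
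every class of sheaves comes from a subscheme.

\head{Lemma 1.7.} {\em Every sheaf $\cE$ satisfying $T$ is psi-equivalent to a
twisted ideal sheaf of a codimension two subscheme.}

\pf In rank zero, $\cE=0$ is equivalent to $\cO$, and rank one is $(1.6)$. In
rank $\ge2$, twist so that $\cE$ is generated by global sections. By $(1.5)$
and induction on rank, we need only a section with no zero in codimension
$\le1$. Any section $s\ne0$ is nonzero at the generic point and vanishes at
only finitely many points of codimension $1$. Since $H^0(\cE)$ is not a finite
union of proper subspaces, some section $t$ is nonzero at all these points and
is independent of $s$ at the generic point. Then $s(x)$ and $t(x)$ are
dependent at only finitely many $x$ of codimension $1$. At each such $x$ they
are not both zero, so $s+ct$ vanishes there for at most one $c\in k$. Any
other $c$ gives the required section. \done

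\section{The Lazarsfeld--Rao property}

\head{Definition 2.1.} Let $V,V'$ be codimension two subschemes. An {\em
elementary biliaison of height $h$} from $V$ to $V'$ consists of a divisor $Y$
containing both, defined by a nonzero section of some $\cO(n)$ with $n>0$, and
an isomorphism
\[
\cI_{V',Y}\cong\cI_{V,Y}(-h),
\]
where $\cI_{V,Y}=\cI_V/\cI_Y$. In the language of generalized divisors this
says that $V'\sim V+hH$ on $Y$, where $H$ is the hyperplane class
\cite[2.4]{GDB}. It is {\em strictly descending} if $h<0$. Two subschemes are
in the same {\em biliaison class} if a finite chain of elementary biliaisons
joins them.

\bigskip
Two facts follow directly. First, $\cI_V\to\cI_{V,Y}$ has kernel $\cO(-n)$, so
it is an elementary psi. Hence the ideal sheaves of subschemes in one
biliaison class are psi-equivalent up to twist. Second, we have
\[
\chi(\cO_{V'}(m))=\chi(\cO_V(m-h))+\chi(\cO_Y(m))-\chi(\cO_Y(m-h)),
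\]
and comparing the coefficients of $m^{N-2}$ gives
\begin{equation}\label{deg}
\deg V'=\deg V+h\deg Y.
\end{equation}

\head{Theorem 2.2} (Hartshorne \cite[2.4]{H}). {\em Let $X$ be as in $(1.1)$,
and let $V,W$ be codimension two subschemes.}
\begin{itemize}
\item[a)] {\em If $\cI_V$ is psi-equivalent to a twist of $\cI_W$, then $V$
and $W$ are in the same biliaison class. The assignment $V\mapsto\cI_V$
induces a bijection from biliaison classes to psi-equivalence classes, up to
twist, of sheaves satisfying $T$.}
\item[b)] {\em If $V$ does not have the least degree in its biliaison class,
there is a strictly descending elementary biliaison starting from $V$.}
\item[c)] {\em If $V$ and $W$ both have the least degree in one biliaison
class, a chain of elementary biliaisons of height $0$ joins them.}
\end{itemize}

We first show how to exchange one section of low degree into a resolution,
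and then iterate.

\head{Proposition 2.3.} {\em Let $W$ be a codimension two subscheme with an
exact sequence
\[
0\to\cB\to\cE\to\cI_W(b)\to0,\qquad
\cB=\bigoplus_{i=1}^r\cO(-b_i),
\]
where $r\ge1$ and $b_1\le\dots\le b_r$. Let $s:\cO(-d)\to\cE$ be a map with no
zero in codimension $\le1$, and suppose $d\le b_1$. Then there is an exact
sequence
\[
0\to\cB'\to\cE/(s)\to\cI_{W'}(b')\to0
\]
with $\cB'$ dissoci\'e of rank $r-1$, where the codimension two subscheme $W'$
either equals $W$ or is obtained from it by an elementary biliaison of height
$d-b_1$.}

\pf Let $f\in H^0(\cI_W(b+d))$ be the image of $s$. If $f=0$, then $s$ maps
into $\cB$. Its components have degrees $d-b_i\le0$, so one of them is a
nonzero constant. Then $\cB'=\cB/(s)$ is dissoci\'e, and we take $W'=W$.

Suppose $f\ne0$, and let $Y$ be its divisor. A point $x$ of codimension $\le1$
is not in $W$, so the sequence of fibers
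\[
0\to\cB|_x\to\cE|_x\to\cO(b)|_x\to0
\]
is exact. Thus the nonzero vector $s(x)$ lies in $\cB|_x$ exactly when $x$ is
one of the finitely many generic points of $Y$. Choose a map
\[
\lambda:\cB\to\cO(-b_1)
\]
that is nonzero on the first summand of $\cB$, and has $\lambda(s(y))\ne0$ at
each generic point $y$ of $Y$. This is possible because
${\mathcal H}om(\cB,\cO(-b_1))=\bigoplus\cO(b_i-b_1)$ is generated by global
sections, so that each of these finitely many conditions excludes a proper
$k$-subspace of $\operatorname{Hom}(\cB,\cO(-b_1))$.

Put $\cB'=\ker\lambda$. On the first summand $\lambda$ is a nonzero constant,
so $\cB=\cO(-b_1)\oplus\cB'$ and $\cB'\cong\bigoplus_{i\ge2}\cO(-b_i)$. By the
choice of $\lambda$, we have $s(x)\notin\cB'|_x$ for every $x$ of codimension
$\le1$. In other words, $\cB'\oplus\cO(-d)\to\cE$ is injective on the fibers at
all these points. Now $\cE$ satisfies $T$ by $(1.6)$ and $(1.5)$. The same two
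lemmas, read in the other direction, show that this map is injective with
cokernel $\cI_{W'}(b')$ for a codimension two subscheme $W'$. This gives the
required sequence.

To relate $W'$ to $W$, compute $\cG=\cE/(\cB+(s))$ in two ways:
\[
\cI_W(b)/(f)\;\cong\;\cG\;\cong\;\cI_{W'}(b')/(f'),
\]
where $f'\in H^0(\cI_{W'}(b'+b_1))$ comes from the first summand of $\cB$. The
left side is a torsion sheaf, so $f'\ne0$. If $Y'$ is the divisor of $f'$, the
isomorphisms read $\cI_{W,Y}(b)\cong\cG\cong\cI_{W',Y'}(b')$. The annihilator
of $\cI_{W,Y}$ is $\cI_Y$, because $Y$ has no embedded points and $\cI_{W,Y}$
equals $\cO_Y$ at its generic points. The same holds for $Y'$, so $Y=Y'$. If
$Y$ is empty, then $W$ and $W'$ are both empty. Otherwise, comparing the
degrees of $Y$ and $Y'$ gives $b+d=b'+b_1$. Hence
$\cI_{W',Y}\cong\cI_{W,Y}(b_1-d)$, which is an elementary biliaison of height
$d-b_1$. \done

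\head{Proposition 2.4.} {\em Let $V,W$ be codimension two subschemes with
exact sequences
\[
0\to\cA\to\cE\to\cI_V(a)\to0,\qquad 0\to\cB\to\cE\to\cI_W(b)\to0,
\]
where $\cA$ and $\cB$ are dissoci\'e of rank $r$. Then there is a codimension
two subscheme $U$ that is reached from $V$ by at most $r$ elementary
biliaisons, all of height $<0$, and from $W$ by at most $r$ elementary
biliaisons, all of height $\le0$.}

\pf We use induction on $r$. If $r=0$, then $V=W$ by $(1.6)$, and we take
$U=V$. For $r\ge1$, write $\cA=\bigoplus\cO(-a_i)$ and
$\cB=\bigoplus\cO(-b_i)$, with the $a_i$ and the $b_i$ nondecreasing. By
$(1.5)$, the maps from these summands to $\cE$ have no zeros in codimension
$\le1$.

Suppose $a_1\le b_1$, and let $s:\cO(-a_1)\to\cE$ be the first summand of
$\cA$. Then $\cE/(s)$ maps onto $\cI_V(a)$ with kernel
$\bigoplus_{i\ge2}\cO(-a_i)$. By $(2.3)$ it also maps onto some $\cI_{W'}(b')$
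with dissoci\'e kernel of rank $r-1$, where $W'$ is $W$ or is obtained from $W$
by an elementary biliaison of height $a_1-b_1\le0$. Apply the induction
hypothesis to the pair $(V,W')$.

Suppose $b_1<a_1$, and divide instead by the first summand of $\cB$. Now $W$
is unchanged, and $(2.3)$ replaces $V$ by a subscheme $V'$ that is $V$ or is
obtained from $V$ by an elementary biliaison of height $b_1-a_1<0$. Apply the
induction hypothesis to the pair $(V',W)$. \done

\bigskip
\noindent
{\em Proof of $(2.2)$.} Whenever $\cI_V$ and $\cI_W$ are psi-equivalent up to
twist, $(1.3)$ provides two sequences as in $(2.4)$, and hence a subscheme $U$
with its two chains. In particular this applies when $V$ and $W$ are in the
same biliaison class.

a) The two chains join $V$ to $W$. So the map on classes, which is well
defined by the discussion after $(2.1)$ and by $(1.6)$, is injective. It is
surjective by $(1.7)$.

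b) Take $W$ of least degree in the class of $V$. By \eqref{deg},
$\deg U\le\deg W<\deg V$. So the chain from $V$ to $U$ has a first step, and
that step is strictly descending.

c) By \eqref{deg}, no elementary biliaison of negative height starts from a
subscheme of least degree. So $U=V$, and every step of the chain from $W$ to
$U$ has height $0$. \done

\head{Remark 2.5.} As in \cite[2.10]{H}, the theorem remains true if only
nonempty subschemes are admitted. Only the class of the empty scheme needs
attention. It contains the complete intersections $(f,g)$, and among them the
{\em linear sections}, for which $f,g\in H^0(\cO(1))$. These are nonempty, of
degree $\deg X$.

Let $V$ be a nonempty member of this class. By $(2.4)$ with $W$ empty, a
strictly descending chain leads from $V$ to the empty scheme. Its last
nonempty term $C$ has $\cI_{C,Y}\cong\cO_Y(-q)$ with $q>0$, on some divisor
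$Y=\{f=0\}$. The section of $\cO_Y(q)$ defining $C$ lifts to
$g\in H^0(\cO(q))$ by $(1.1)$, so $C$ is the complete intersection $(f,g)$.
Replacing $g$ by a general linear form is an elementary biliaison of height
$1-q$ on $Y$. Doing this in turn to each of the two equations that has degree
$>1$, we obtain a strictly descending chain of nonempty subschemes from $V$ to
a linear section. So the linear sections are exactly the nonempty members of
least degree, and b) holds. Two linear sections $(f,g)$ and $(f',g')$ are
joined by the height zero chain $(f,g)$, $(f,\ell)$, $(f',\ell)$, $(f',g')$,
where $\ell$ is a general linear form. This gives c), and then a).

\end{document}
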